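\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A Short Disproof Of Hildebrand's Conjecture]{A Short Disproof Of Hildebrand's Conjecture On Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara disproved Hildebrand's stable sets conjecture by constructing, for each odd prime $q$, a stable set of density $1-\frac{1}{q-1}$ that contains no $q$ consecutive integers. We give a short elementary proof of this theorem. We label the integers at random, replace each $n$ by the multiple of $n$ with the lowest label in a short list, and read off the last nonzero digit of that multiple in base $q$. The same device yields McNamara's Liouville-like function.
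\end{abstract}

\maketitle

\section{Introduction}

A question of Erd\H{o}s asks whether, for each $\varepsilon>0$, it happens infinitely often that neither $n$ nor $n+1$ has a prime factor above $n^\varepsilon$. Hildebrand's affirmative answer (\cite{H85}) uses only two features of the smooth numbers: they have positive density, and multiplication by a fixed prime rarely affects smoothness.

The second feature is called stability. A set $\cS\subseteq\N$ is \emph{stable} if
\[
d(\{n\in\N : \one_{n\in\cS}\neq\one_{pn\in\cS}\})=0
\qquad\text{for every prime }p.
\]
The case $k=2$ of the following theorem had been conjectured by Balog.

\begin{thm}[\cite{H85}, \cite{H89}]\label{hildebrand}
If $k\geq 2$ and $\cS$ is stable with $\underline{d}(\cS)>1-\frac{1}{k-1}$, then
\[
\underline{d}\bigl(\cS\cap(\cS+1)\cap\cdots\cap(\cS+k-1)\bigr)>0.
\]
\end{thm}

Hildebrand expected that no threshold is needed (see \cite[Conjecture 1.5]{TT}).

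\begin{conj}\label{conj}
The conclusion of Theorem \ref{hildebrand} holds for every $k$ and every stable set of positive lower density.
\end{conj}

Tao and Ter\"av\"ainen (\cite{TT}) lowered the threshold for $k\geq3$ under an extra hypothesis of uniform distribution in short intervals. McNamara (\cite{McN}) then showed that the conjecture is false. The purpose of this note is to give a simpler proof of his results. The main one is the following.

\begin{thm}[\cite{McN}]\label{main}
There is a stable set $\cS$ of density $\frac12$ with $\cS\cap(\cS+1)\cap(\cS+2)=\emptyset$.
\end{thm}

This is the first case of a more general statement, which shows that Theorem \ref{hildebrand} is sharp when $k$ is prime.

\begin{thm}[\cite{McN}]\label{mainq}
For every prime $q$ there is a stable set $\cS$ of density $1-\frac{1}{q-1}$ with $\cS\cap(\cS+1)\cap\cdots\cap(\cS+q-1)=\emptyset$.
\end{thm}

We also recover his example of a function that almost always transforms like the Liouville function, yet correlates with its own shift and, locally, with a periodic sequence.

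\begin{thm}[\cite{McN}]\label{liouville}
There is a function $f\colon\N\to\{\pm1\}$ such that, for each prime $p$, we have $f(pn)=-f(n)$ outside a set of density $0$, while
\[
\lim_{x\to\infty}\frac1x\sum_{n\leq x}f(n)f(n+1)=-\frac13
\]
and, for every $H\in\N$,
\[
\lim_{x\to\infty}\frac1x\sum_{n\leq x}\Bigl|\frac1H\sum_{h\leq H}f(n+h)\one_{n+h\equiv1\ (\mathrm{mod}\ 3)}\Bigr|=\frac13 .
\]
\end{thm}

The only earlier proof we know of is that of \cite{McN}, which was motivated by an example of Matom\"aki, Radziwi\l\l\ and Tao (\cite{MRT}). It uses Kronecker's theorem to find frequencies $T_j$ for which $n^{iT_j}$ imitates a character modulo $q$ on small primes. It passes from $T_j$ to $T_{j+1}$ through a doubly indexed family of scales, steered by a second sequence of frequencies. The errors are controlled by a joint equidistribution estimate for $(n^{iT},n^{iT'})$, and the multiples of $q$ are treated separately.

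We keep McNamara's idea of correcting a character modulo $q$ by a factor that is locally almost constant, but we need none of these steps. What is new is Lemma \ref{key}, which supplies the factor by a single rule, valid at all scales and for all $q$. Its proof uses only counting, Chebyshev's inequality and the Borel--Cantelli lemma.

The rule is an instance of Broder's MinHash (\cite{Br}; see also \cite{BGHKRS}): under a random labeling, two finite sets that nearly coincide probably have the same lowest-labeled element. We apply it to multiplicative F\o lner sets, so Lemma \ref{key} is close in spirit to the Rokhlin lemma for amenable groups (\cite{OW}). The last nonzero digit, which serves as our character, underlies the character-like functions studied by Borwein, Choi and Coons (\cite{BCC}). No result from any of these papers is assumed below.

\section*{Notation}

Here $\N=\{1,2,\ldots\}$, and $p$ and $q$ are primes. Natural density is written $d$ and lower density $\underline{d}$. A statement holds for \emph{almost all} $n$ if its exceptions have density $0$; ``almost surely'' refers to the random labels of Section \ref{lemmaproof}. For $B\subseteq\N$ we put $nB=\{nm: m\in B\}$.

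\section{Proof of the Main Theorem}\label{mainsec}

We prove Theorem \ref{mainq}; Theorem \ref{main} is the case $q=3$. Let $\chi(n)\in(\Z/q\Z)^\times$ be the last nonzero digit of $n$ in base $q$. In other words, $\chi(q^an')=n' \bmod q$ when $q\nmid n'$, so $\chi$ is completely multiplicative.

For a fixed $m$, the set $\{n:\chi(nm)\neq1\}$ has the density we want, and it misses a whole residue class modulo $q$. All it lacks is stability. To gain this we let $m$ depend on $n$. It will change so rarely that the first two properties survive, and yet $n$ and $pn$ will usually be sent to the very same multiple.

\begin{lem}\label{key}
There is a function $M\colon\N\to\N$ such that
\begin{enumerate}
\item[(i)] $M(n+1)=M(n)$ for almost all $n$;
\item[(ii)] for each prime $p$, $\;pn\,M(pn)=n\,M(n)$ for almost all $n$.
\end{enumerate}
\end{lem}

The lemma is proved in Section \ref{lemmaproof}. Granting it, put
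\[
\cS=\{n\in\N : \chi(nM(n))\neq1 \text{ and } M(n+1)=M(n)\}.
\]

\begin{claim}
The set $\cS$ is stable.
\end{claim}

\begin{proof}
Fix $p$. If $Z$ has density $0$ then so does $\{n: pn\in Z\}$. Hence by (i), for almost all $n$, the second condition defining $\cS$ holds at both $n$ and $pn$. By (ii), for almost all $n$, the first condition is the same statement at $n$ as at $pn$.
\end{proof}

\begin{claim}
The set $\cS$ contains no $q$ consecutive integers.
\end{claim}

\begin{proof}
On $q$ consecutive elements of $\cS$, the function $M$ would take a single value $m$. One of these elements $n$ lies in the residue class $\chi(m)^{-1}$ modulo $q$. Then $\chi(nM(n))=\chi(n)\chi(m)=1$, a contradiction.
\end{proof}

\begin{claim}
The set $\cS$ has density $1-\frac{1}{q-1}$.
\end{claim}

\begin{proof}
Fix a power $Q$ of $q$. For $0<h<Q$ we have $\chi(jQ+h)=\chi(h)$, and by the symmetry between the nonzero digits, $\chi(h)$ takes each of its $q-1$ values equally often in this range. By (i), for almost all $j$ we have $M(n+1)=M(n)$ throughout the block $jQ<n\leq jQ+Q$. In such a block $\chi(M(n))$ is constant, so $\cS$ omits exactly $\frac{Q-1}{q-1}$ of the first $Q-1$ elements. Thus the upper and lower densities of $\cS$ are within $1/Q$ of $1-\frac1{q-1}$. Now let $Q\to\infty$.
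\end{proof}

The three claims give Theorems \ref{main} and \ref{mainq}.

\section{Proof of Lemma \ref{key}}\label{lemmaproof}

Let $\ell(m)$ be the sum of the prime factors of $m$, counted with multiplicity. Then $\ell(mm')=\ell(m)+\ell(m')$ and $m\leq2^{\ell(m)}$. Put
\[
B_r=\{m\in\N:\ell(m)\leq r\},\qquad r(n)=\lfloor\log\log 3n\rfloor .
\]
The set $B_{r(n)}$ contains $1$, and its elements are at most $\log 3n$.

Let $U_1,U_2,\ldots$ be independent random variables, uniform on $[0,1]$, and give each $y\in\N$ the \emph{label} $U_{\lfloor\sqrt y\rfloor}$. Define
\[
M(n)=\text{the element $m\in B_{r(n)}$ for which $mn$ has the lowest label},
\]
taking the least such $m$ if there is a tie. We show that $M$ almost surely satisfies (i) and (ii).

\begin{claim}\label{constant}
Property (i) holds for every choice of the labels.
\end{claim}

\begin{proof}
Let $n<N$ and $L=\log 3N$. Then $M(n+1)=M(n)$ unless one of the functions $r(x)$ and $\lfloor\sqrt{mx}\rfloor$, $m\leq L$, takes different values at $x=n$ and $x=n+1$. These functions are nondecreasing and take nonnegative integer values, so there are at most $r(N)+L\sqrt{LN}=o(N)$ such $n$.
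\end{proof}

For (ii) we need to know that the sets $B_r$ grow gradually. In terms of partitions into primes, this is a special case of a result of Bateman and Erd\H{o}s (\cite{BE}). Here is a direct proof.

\begin{claim}\label{growth}
We have $|B_{r-1}|/|B_r|\to1$ as $r\to\infty$.
\end{claim}

\begin{proof}
Fix $D\in\N$ and let $r\geq2$. If $\ell(m)=r$ and $p\mid m$, then $m/p$ lies in $B_r$, and it determines $p=r-\ell(m/p)$ and hence $m$. So there are at most $|B_r|$ such pairs $(m,p)$, and at most $|B_r|/D$ of the $m$ with $\ell(m)=r$ have more than $D$ distinct prime factors. Each of the others is a product of $D$ factors $p^a$ with $p\leq r$ and $0\leq a<r$. Therefore
\[
0\leq|B_r|-|B_{r-1}|\leq |B_r|/D+r^{2D}.
\]
Let $s$ be the sum of the first $2D+1$ primes. Giving these primes exponents between $0$ and $r/s$ shows that $|B_r|\geq(r/s)^{2D+1}$, so $r^{2D}=o(|B_r|)$. As $D$ is arbitrary, the claim follows.
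\end{proof}

Fix a prime $p$, and let $E_n$ be the event that $pn\,M(pn)\neq n\,M(n)$.

\begin{claim}\label{minhash}
We have $\Prob(E_n)\to0$ as $n\to\infty$.
\end{claim}

\begin{proof}
Let $n$ be large and write $r=r(n)$, so that $p\leq r\leq r(pn)\leq r+1$. The numbers $n\,M(n)$ and $pn\,M(pn)$ have the lowest labels in $nB_r$ and $pnB_{r(pn)}$ respectively. Since $\ell(pm)=\ell(m)+p$, both of these sets
\[
\text{contain}\quad X=pnB_{r-p}\quad\text{and are contained in}\quad Y=nB_{r+p+1}.
\]
Distinct elements of $Y$ differ by at least $n$ and are at most $2^{p+1}n\log 3n$, so their square roots differ by more than $1$ once $n$ is large. The labels on $Y$ are therefore independent. Hence the lowest-labeled element of $Y$ is almost surely unique, and by symmetry it is uniformly distributed on $Y$. If it lies in $X$, it equals both $n\,M(n)$ and $pn\,M(pn)$. Thus
\[
\Prob(E_n)\leq1-\frac{|X|}{|Y|}=1-\frac{|B_{r-p}|}{|B_{r+p+1}|},
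\]
which tends to $0$ by Claim \ref{growth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
It remains to pass from small probability to density $0$. Let $W_N$ be the number of $n\leq N$ for which $E_n$ occurs. By Claim \ref{minhash}, $\E W_N=o(N)$.

Put $K=p\log 3pN$. For $n\leq N$, the event $E_n$ depends only on the labels of the numbers $mn$ with $m\leq K$. So for $n,n'\leq N$, the events $E_n$ and $E_{n'}$ are independent unless $\lfloor\sqrt{mn}\rfloor=\lfloor\sqrt{m'n'}\rfloor$ for some $m,m'\leq K$. Given $n$, $m$ and $m'$, this equation has at most $2\sqrt{KN}+1$ solutions $n'$. Hence
\[
\Var W_N\leq NK^2\bigl(2\sqrt{KN}+1\bigr)=N^{3/2+o(1)}.
\]
By Chebyshev's inequality, $\Prob(W_N>\E W_N+N^{4/5})\leq N^{-1/10+o(1)}$, which is summable as $N$ runs over the powers of $2$. By the Borel--Cantelli lemma, almost surely $W_N=o(N)$ along the powers of $2$, and so along all $N$, because $W_N$ is nondecreasing.

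There are countably many primes, so almost surely (ii) holds for all of them. Any such choice of labels also satisfies (i), by Claim \ref{constant}.
\end{proof}

\section{A Variant of the Main Theorem}

The same function $M$ gives the Liouville-like example.

\begin{proof}[Proof of Theorem \ref{liouville}]
Take $q=3$ and identify $(\Z/3\Z)^\times$ with $\{\pm1\}$. Let $\lambda$ be the Liouville function, and set
\[
f(n)=\lambda(M(n))\,\chi(nM(n)).
\]
Whenever $pn\,M(pn)=n\,M(n)$ we have $\lambda(M(pn))=-\lambda(M(n))$, and so $f(pn)=-f(n)$. By (ii) this holds for almost all $n$.

On any interval where $M$ is constant, $f$ is a fixed sign times $\chi$. So by (i), replacing $f$ by $\chi$ changes each of the two averages in the theorem by $o(1)$ as $x\to\infty$. For the first, the values of $\chi(n)\chi(n+1)$ at $n=3j-2$, $3j-1$ and $3j$ are $-1$, $-\chi(3j)$ and $\chi(3j)$, whose mean is $-\frac13$. For the second, $\chi=1$ on the class $1$ modulo $3$. The inner average is thus the proportion of $n+1,\ldots,n+H$ lying in that class, and its mean over $n$ is $\frac13$.
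\end{proof}

\begin{rem}
Lemma \ref{key} does not involve $\chi$, and it gives other examples at no cost. The set $\{n: nM(n)\in A\}$ is stable for every $A\subseteq\N$. Also, the function $g(n)=\lambda(M(n))$ satisfies both $g(pn)=-g(n)$ and $g(n+1)=g(n)$ for almost all $n$, so all of its two-point correlations equal $1$.
\end{rem}

\begin{thebibliography}{BGH+16}

\bibitem[BE56]{BE}
P.~T. Bateman and P.~Erd\H{o}s, \emph{Monotonicity of partition functions}, Mathematika \textbf{3} (1956), 1--14.

\bibitem[BGH+16]{BGHKRS}
M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L. Rivest and M.~Sudan, \emph{Optimality of correlated sampling strategies}, arXiv:1612.01041.

\bibitem[BCC10]{BCC}
P.~Borwein, S.~K.~K. Choi and M.~Coons, \emph{Completely multiplicative functions taking values in $\{-1,1\}$}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6279--6291.

\bibitem[Bro97]{Br}
A.~Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.

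\bibitem[Hil85]{H85}
A.~Hildebrand, \emph{On a conjecture of Balog}, Proc. Amer. Math. Soc. \textbf{95} (1985), 517--523.

\bibitem[Hil89]{H89}
A.~Hildebrand, \emph{On integer sets containing strings of consecutive integers}, Mathematika \textbf{36} (1989), 60--70.

\bibitem[MRT15]{MRT}
K.~Matom\"aki, M.~Radziwi\l\l\ and T.~Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory \textbf{9} (2015), 2167--2196.

\bibitem[McN23]{McN}
R.~McNamara, \emph{A counterexample to Hildebrand's conjecture on stable sets}, arXiv:2312.08544.

\bibitem[OW80]{OW}
D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\bibitem[TT19]{TT}
T.~Tao and J.~Ter\"av\"ainen, \emph{Value patterns of multiplicative functions and related sequences}, Forum Math. Sigma \textbf{7} (2019), e33; arXiv:1904.05096.

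\end{thebibliography}

\end{document}
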